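# Fast solitons on star graphs: splitting for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soliton of the focusing cubic Schrödinger equation hits the vertex of a star graph at large speed $v$. Previous descriptions of the outgoing waves stop at times of order $\log v$. For every nonnegative self-adjoint vertex condition, we prove that the mass splits according to the linear scattering matrix, with error $O(v^{-2})$, for all later times. For strictly repulsive vertices the masses on the edges converge as $t\to\infty$. This proves a conjecture of Holmer, Marzuola and Zworski, with the exponent they predicted. Away from the threshold of soliton formation, we extend the $L^2$ approximation of Adami, Cacciapuoti, Finco and Noja to polynomial times, and show that the outgoing solitons persist for all time.

## 1. Setting and results

### 1.1 Setting

A function on the star graph with $n$ edges is a map $u=(u_1,\dots,u_n):\mathbb R_+\to\mathbb C^n$. We write $\|\cdot\|$ for the $L^2$ norm and study
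$$iu_t=Hu-(|u_j|^2u_j)_{j=1}^n. \tag{1.1}$$
Here $H$ is any nonnegative self-adjoint realization of $-\partial_x^2$. Equivalently [KS], the components $f_l$ of $u$ in some orthonormal basis of $\mathbb C^n$ satisfy $f_l'(0)=r_lf_l(0)$ with $r_l\in[0,\infty]$, where $r_l=\infty$ means $f_l(0)=0$. The quadratic form is $\mathfrak h[u]=\|u'\|^2+\sum_{r_l<\infty}r_l|f_l(0)|^2$, with domain $\mathcal Q\subset H^1$.

The $\delta$ vertex of strength $\alpha\ge0$ has $r=(\alpha/n,\infty,\dots,\infty)$, and $\alpha=0$ is the Kirchhoff vertex. The $\delta'$ vertex has $r=(n/\beta,0,\dots,0)$.

Data in $\mathcal Q$ give a unique solution in $C(\mathbb R;\mathcal Q)$, which conserves $M=\|u\|^2$ and $E=\mathfrak h[u]-\frac12\sum\|u_j\|_4^4$. This follows from the energy method [C, §§3.3, 3.7], since the nonlinearity is $L^2$-Lipschitz on bounded subsets of $\mathcal Q$. See also [ACFN, GI].

Let $v$ be large and $k=v/2$. The scattering matrix $S$ is the unitary matrix with eigenvalues $(k-ir_l)/(k+ir_l)$ in the above basis. The vertex condition is equivalent to
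$$u(0)+u'(0)/(ik)=S\big(u(0)-u'(0)/(ik)\big). \tag{1.2}$$

Put $\phi=\sqrt2\operatorname{sech}$ and $\phi_\eta(x)=\eta\phi(\eta x)$. We place the collision at $t=0$, so the incoming soliton is $Z=e^{-i(kx+k^2t)+it}\phi(x+vt)e_1$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. At time $t_0=-x_0/v$ we prescribe
$$u(t_0)=\chi Z(t_0)+f_0,\qquad x_0\ge8\log v,\qquad \|f_0\|^2+\mathfrak h[f_0]\le e^{-x_0},\qquad xf_0\in L^2. \tag{1.3}$$
Up to a constant phase, the data of [ACFN] correspond to $f_0=0$ and $x_0\ge v^{1-\delta}$.

"NLS" will mean the scalar equation $iU_t+U_{xx}+|U|^2U=0$. It is invariant under $(\mathcal GU)(t,x)=e^{i(kx-k^2t)}U(t,x-vt)$. Set
$$\sigma=Se_1,\qquad \eta_j=(2|\sigma_j|-1)_+,\qquad t_*=8v^{-1}\log v,$$
and let $U_j$ solve NLS on $\mathbb R$ with $U_j(0)=\sigma_j\phi$.

### 1.2 Previous results

* Holmer, Marzuola and Zworski [HMZ1] treated a repulsive $\delta$ potential on the line. They approximated the outgoing waves by free NLS waves with $L^2$ error $O(v^{-(1-3\varepsilon)/2})$ for $t\le\varepsilon\log v$. They conjectured that the transmitted fraction of mass has a limit as $t\to\infty$, equal to the linear rate up to a negative power of $v$. They predicted the power $v^{-2}$, with numerical support in [HMZ2].
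* Datchev and Holmer [DH] improved the error to $O(v^{-1+2\varepsilon})$, still for $t\le\varepsilon\log v$. They also treated attractive $\delta$ potentials.
* Adami, Cacciapuoti, Finco and Noja [ACFN] treated three edges with Kirchhoff, $\delta$ or $\delta'$ conditions. Their error is $O(v^{-\delta/2+CT})$ for $t\le T\log v$, where $0<\delta<1$.

Hogan and Murphy [HM] treat regular potentials on finite time intervals. Global results exist for other problems: even data [DP], a different nonlinearity [P], and slow solitons [CN]. I know of no result on the splitting of a fast cubic soliton beyond logarithmic times.

### 1.3 New results

**Theorem 1.** There are constants $v_0,C,C_0$, depending only on $n$ and $\chi$, such that for $v\ge v_0$ and every $H\ge0$ the solution of (1.1), (1.3) has the following properties.

**(a) Mass splitting for all time.** For every $j$,
$$\sup_{t\ge t_*}\Big|\frac{\|u_j(t)\|^2}{\|u(t)\|^2}-|\sigma_j|^2\Big|\le Cv^{-2}.$$

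**(b) Existence of the scattering rates.** If $\min_l r_l\ge C_0v^{-2}$, then $\lim_{t\to\infty}\|u_j(t)\|^2$ exists for every $j$.

**(c) Approximation for polynomial times.** If $|\sigma_j|\ne\frac12$, there are $C',N$, depending also on $|\sigma_j|$, such that
$$\|u_j(t)-\mathcal GU_j(t)\|_{L^2(\mathbb R_+)}\le C'(1+t)^Nv^{-1}\qquad(t\ge t_*).$$
For every $\sigma_j$, the left side is at most $Ce^{Ct}v^{-1}$.

**(d) Solitons for all time.** Fix $|\sigma_1|,\dots,|\sigma_n|$, all different from $\frac12$. For each $\varepsilon>0$ there is $R$ such that, for all $v\ge R$, all $t\ge R$ and all $j$,
$$\big\|u_j(t)-e^{i\theta_j}e^{ikx}\phi_{\eta_j}(x-X_j)\big\|_{L^\infty(\mathbb R_+)}\le\varepsilon$$
for some real $\theta_j(t)$ and $X_j(t)$ with $|X_j-vt|\le\varepsilon t$.

**Corollary 2 (the conjecture of [HMZ1]).** Let $\psi$ solve $i\psi_t+\frac12\psi_{xx}-q\delta_0\psi+|\psi|^2\psi=0$ with $\psi(0)=e^{ikx}\operatorname{sech}(x+x_0)$. Suppose $k$ is large, $x_0\ge9\log k$ and $C_0k^{-2}\le q\le k^7$. Then the following limit exists and satisfies
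$$\lim_{t\to\infty}\frac12\int_0^\infty|\psi(t,x)|^2dx=\frac{k^2}{k^2+q^2}+O(k^{-2}).$$

*Proof.* Up to a constant phase, take $u_1(t_0+t,x)=\sqrt2\psi(2t,-x)$ and $u_2(t_0+t,x)=\sqrt2\psi(2t,x)$. Then $r=(q,\infty)$, $\sigma_2=k/(k+iq)$, and $\|f_0\|^2+\mathfrak h[f_0]\le C(k^2+q)e^{-2x_0}\le e^{-x_0}$. Apply (a) and (b). ∎

Attractive vertices are not treated, part (b) does not cover Kirchhoff or $\delta'$ vertices, and part (d) gives no rate.

The main new tool is Lemma 4, an almost monotone localized momentum whose cutoff is placed by a maximum principle. Convex weights in $x/t$ are familiar from $N$-body scattering [G], and localized momenta from multi-soliton stability [MMT]. With a prescribed cutoff, the cubic term produces a nonintegrable error of order $1/t$. With our cutoff the error is $O(t^{-2})$. Parts (a) and (b) do not use integrability.

**Notation.** For a scalar function $U$, write $\rho=|U|^2$, $J=J[U]=2\operatorname{Im}(\bar UU_x)$ and $E_0(U)=\int(|U_x|^2-\frac12|U|^4)$. Let $\mathcal D=\partial_x-ik$. From (1.3), conservation and the Gagliardo–Nirenberg inequality,
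$$M=4+O(v^{-4}),\qquad 4E-v^2M=4E_0(\phi)+O(v^{-2}),\qquad \|u_x(t)\|\le Cv. \tag{1.4}$$

## 2. The collision

We need the first correction to the outgoing waves. A correction in Duhamel form was used in [DH]. Put $\Theta(y)=\int_y^\infty\phi^2$, $\tau=(1-S^2)e_1$, and
$$\vartheta_j(y)=-(1-|\sigma_j|^2)y\phi^2(y)+\delta_{j1}\Theta(-y)+|\sigma_1|^2\Theta(y),\qquad g_j=i\sigma_j\vartheta_j\phi-i\tau_j\phi'.$$
Let $W_j$ solve NLS on $\mathbb R$ with $W_j(0)=\sigma_j\phi+g_j/v$. For $|t|\le T$, persistence of regularity and decay bounds $W_j$ and its time derivatives in the Schwartz space, uniformly in $v$ and $H$. Gronwall's inequality gives $\|W_j-U_j\|\le C_T/v$.

**Proposition 3.** For $T\ge1$, $v\ge v_0(T)$ and $t_*\le t\le T$,
$$\|u_j(t)-\mathcal GW_j(t)\|_{L^2(\mathbb R_+)}+\|\mathcal GW_j(t)\|_{L^2(\mathbb R_-)}\le C_Tv^{-2}. \tag{2.1}$$
Moreover $\|W_j\|^2=4|\sigma_j|^2+O(v^{-2})$, $\int J[W_j]=O(v^{-1})$, and
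$$4E_0(\phi)-2v\sum_j\int J[W_j]=4\sum_jE_0(\sigma_j\phi)+O(v^{-1}). \tag{2.2}$$

*Proof.* **Conserved quantities.** We compute them at $t=0$. The mass has no term of order $1/v$, because $\vartheta_j$ is real and $\int\phi\phi'=0$. Also
$$\int J[W_j]=\frac2v|\sigma_j|^2\int\vartheta_j'\phi^2+\frac4v\operatorname{Re}(\bar\sigma_j\tau_j)\|\phi'\|^2+O(v^{-2}),$$
$$\int\vartheta_j'\phi^2=\Big(\delta_{j1}-|\sigma_1|^2-\tfrac12(1-|\sigma_j|^2)\Big)\int\phi^4.$$
Unitarity gives $\sum|\sigma_j|^2=1$ and $\sum\bar\sigma_j\tau_j=\bar\sigma_1-\sigma_1\in i\mathbb R$. Hence $2v\sum\int J[W_j]=-2(1-\sum|\sigma_j|^4)\int\phi^4+O(v^{-1})$, which is (2.2).

**Stability.** Let $V$ be smooth, satisfy (1.2), and obey $\|V\|_\infty\le C$ and $\|V_x\|\le Cv$. Let $\mathcal R=iV_t+V_{xx}+|V|^2V$, with products taken componentwise. While $\|u-V\|\le1/v$, (1.4) gives $\|u-V\|_\infty\le C$. Duhamel's formula and Gronwall's inequality then give
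$$\|(u-V)(t)\|\le e^{C(t-t')}\|(u-V)(t')\|+\int_{t'}^te^{C(t-t'')}\|\mathcal R(t'')\|\,dt''. \tag{2.3}$$
In both applications below the right side is $O(v^{-2})$, so the proviso holds by continuity.

First take $V=\chi Z$ on $[t_0,-t_*]$. Here $\|\mathcal R\|\le Cve^{vt}$, so $\|(u-Z)(-t_*)\|\le Cv^{-3}$.

**The ansatz.** On $[-t_*,T]$ use the fast time $s=vt$. Let $\mathcal S$ be the class of functions of $s$ and $x\ge0$ whose derivatives of all orders are $O((1+|s|+x)^{-N})$ for every $N$, uniformly in $v$ and $H$. Define
$$A^0=e^{it}\phi(x+s)e_1,\qquad B^0=W(t,x-s),$$
$$A^1=i|\sigma_1|^2\phi(x+s)\Theta(x-s)e_1,\qquad B^1=-i\sigma_1\phi(x-s)\Theta(x+s)e_1.$$
Then $A^1,B^1,A^0B^0\in\mathcal S$, and $A^1,B^1=O(e^{-x-|s|})$. For a rapidly decreasing $\mathbb C^n$-valued function $c(s)$, chosen below, put
$$A=A^0+v^{-1}A^1,\qquad B=B^0+v^{-1}B^1+v^{-2}c(s)(1-\chi(x)),$$
$$V=e^{-ik^2t}\Big[e^{-ikx}A+e^{ikx}B+\frac{e^{-3ikx}(A^0)^2\overline{B^0}+e^{3ikx}(B^0)^2\overline{A^0}}{8k^2}\Big].$$

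**The residual.** The waves built from $A^0$ and from $B^0$ each solve NLS. Since $k^2-(3k)^2=-8k^2$, the last term of $V$ cancels the third harmonics created by the nonlinearity. The remaining terms of order one have coefficients
$$i(\partial_s-\partial_x)A^1+2|B^0|^2A^0,\qquad i(\partial_s+\partial_x)B^1+2|A^0|^2B^0.$$
Both vanish when $e^{it}$ is replaced by $1$ and $W(t)$ by $\sigma\phi$. These replacements cost $O((1+|s|)/v)$, so both coefficients lie in $v^{-1}\mathcal S$. Thus $\|\mathcal R(t)\|\le C_Tv^{-1}(1+v|t|)^{-2}$ and $\int\|\mathcal R\|\,dt\le C_Tv^{-2}$.

**The vertex condition.** For $V$, condition (1.2) says that at $x=0$
$$B-SA-\frac iv(1+S)(A_x+B_x)+(\text{third-harmonic terms})=0.$$
The third-harmonic terms lie in $v^{-2}\mathcal S$. Using $\phi''=\phi-\phi^3$, Taylor's formula gives, modulo $v^{-2}\mathcal S$,
$$W_j(s/v,-s)=\sigma_j\phi(s)+v^{-1}\big[g_j(-s)+is\sigma_j\big(\phi-(1-|\sigma_j|^2)\phi^3\big)(s)\big].$$
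The terms of order one in the vertex condition therefore cancel. To leading order $A_x+B_x=\phi'(s)(1-S)e_1$, so the coefficient of $v^{-1}$ in component $j$ is
$$g_j(-s)-i\sigma_j\phi(s)\big[(1-|\sigma_j|^2)s\phi^2(s)+\delta_{j1}\Theta(s)+|\sigma_1|^2\Theta(-s)\big]-i\tau_j\phi'(s)=0.$$
With $c=0$ the mismatch thus lies in $v^{-2}\mathcal S$. The $c$ term adds exactly $v^{-2}c(s)$ to it, and we choose $c$ so that (1.2) holds.

**Conclusion.** Both $W(0,y)$ and $W_t(0,y)$ are $O(e^{-|y|})$. Taylor's formula gives, for $t_*\le|t|\le T$,
$$\|W(t)\|_{L^2(|y|\ge v|t|)}\le C_T\big(e^{-v|t|}+t^2(v|t|)^{-2}\big)\le C_Tv^{-2}.$$
Hence, up to $O(v^{-2})$ in $L^2$, we have $V(-t_*)=Z(-t_*)$ and $V(t)=\mathcal GW(t)$ for $t\ge t_*$. Now (2.3) gives (2.1). ∎

## 3. A monotonicity formula

Fix an even real $b\in C_c^\infty(-1,1)$ with $\int b^2=1$, and let $w(z)=\int(z-\xi)_+b^2(\xi)\,d\xi$. Then $w''=b^2$, $0\le w'\le1$, and $w(z)=z_+$ for $|z|\ge1$.

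**Lemma 4.** Let $u\in C([1,\infty);H^1(\mathbb R_+))$ be a scalar solution of NLS in $x>0$, with $\|u(t)\|^2\le5$ and $\int x\rho(1,x)\,dx<\infty$. No boundary condition is assumed. Let $\kappa>0$, $m\in[0,5]$ and $y>4+3/\kappa$. There are numbers $c(t)$ with $|c(t)-y|\le5/(2\kappa)$ such that, with
$$\psi(t,x)=w'\Big(\frac{x-c(t)t}{\sqrt t}\Big),\qquad G(t)=\int\psi\,(J-y\rho)\,dx+\frac1{4\kappa}\Big(\int\psi\rho\,dx-m\Big)^2,$$
one has
$$G(t)\ge G(T)-C(\kappa+\kappa^3)/T\qquad(t\ge T\ge1).$$
The constant $C$ is absolute.

*Proof.* For $|c-y|\le3+3/\kappa$, put $z=(x-ct)/\sqrt t$ and $\omega=\sqrt t\,w(z)$. This weight vanishes near $x=0$. Define
$$\Phi(t,c)=\int\omega\rho\,dx+tm(c-y)-\kappa t(c-y)^2,$$
and let $c(t)$ be any maximizer of $\Phi(t,\cdot)$. We never differentiate $c(t)$.

**There is little mass near the maximizer.** We have $\Phi_c=t\,[m-\int w'\rho-2\kappa(c-y)]$ and $|m-\int w'\rho|\le5$. So the maximizer is interior, and
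$$2\kappa(c(t)-y)=m-\int\psi\rho. \tag{3.1}$$
This gives the bound on $c(t)$. Comparing $\Phi$ at $c(t)$ with its values at $c(t)\pm3/\sqrt t$ gives
$$\sqrt t\int[w(z+3)+w(z-3)-2w(z)]\rho\,dx\le18\kappa.$$
The bracket is nonnegative. On $|z|\le1$ it is at least $2$, since there $w(z)\le(z+1)/2$. Therefore
$$\mu:=\int_{|z|\le1}\rho\,dx\le9\kappa t^{-1/2}. \tag{3.2}$$

**Time derivatives at fixed $c$.** The local conservation laws are
$$\rho_t=-J_x,\qquad J_t=-(4|u_x|^2-\rho^2-\rho_{xx})_x.$$
With $\tilde c=c+z/(2\sqrt t)$, the derivatives of the weight are
$$\omega_t=\frac{w-zw'}{2\sqrt t}-cw',\quad \omega_{xx}=\frac{b^2}{\sqrt t},\quad \omega_{tx}=-\frac{\tilde cb^2}{\sqrt t},\quad \omega_{tt}=\frac{\tilde c^2b^2}{\sqrt t}-\frac{w-zw'}{4t^{3/2}}.$$
The function $w-zw'$ is supported in $|z|\le1$. By (3.1) and (3.2),
$$\Phi_t(t,c(t))=G(t)+O(\kappa/t). \tag{3.3}$$
Differentiating once more and completing the square,
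$$\Phi_{tt}=t^{-1/2}\int b^2\big(|2u_x-i\tilde cu|^2-\rho^2\big)-t^{-3/2}\int\Big(\frac{w-zw'}4+w''''\Big)\rho.$$
Now take $c=c(t)$, and let $X^2=\int b^2|2u_x-i\tilde cu|^2$. Since $\rho_x=\operatorname{Re}\bar u(2u_x-i\tilde cu)$,
$$\sup_x b^2\rho\le\int|(b^2\rho)_x|\le C(\mu^{1/2}X+\mu t^{-1/2}).$$
Thus $\int b^2\rho^2\le X^2+C(\mu^3+\mu^2t^{-1/2})$. By (3.2),
$$\Phi_{tt}(t,c(t))\ge-C\big(\mu^3t^{-1/2}+\mu^2t^{-1}+\mu t^{-3/2}\big)\ge-Kt^{-2},\qquad K=C(\kappa+\kappa^3).$$

**Convexity.** Let $\Psi(t)=\max_c\Phi(t,c)-K\log t$. At each $t$, this continuous function is touched from below by the $C^2$ function $\Phi(\cdot,c(t))-K\log(\cdot)$, whose second derivative at $t$ is nonnegative. Hence, for $\varepsilon>0$, the difference between $\Psi+\varepsilon t^2$ and an affine function has no interior local maximum. So $\Psi$ is convex.

The slope of the touching function at $T$ is at most $\Psi'(T+)$. The slope of the touching function at $t>T$ is at least $\Psi'(t-)$. Thus
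$$\Phi_t(t,c(t))-K/t\ge\Phi_t(T,c(T))-K/T,$$
and (3.3) finishes the proof. ∎

## 4. Proof of Theorem 1(a)

Proposition 3 covers $t_*\le t\le1$. Now fix $t\ge T\ge1$ and $v\ge v_0(T)$. Put
$$m_j=\|u_j(T)\|^2,\qquad D_j=\|u_j(t)\|^2-m_j,\qquad\text{so that }\sum_jD_j=0.$$
Apply Lemma 4 on edge $j$ with $m=m_j$, $\kappa=100/v$, and
$$y_j=v/4\ \text{ if }D_j\ge0,\qquad y_j=v/8\ \text{ if }D_j<0.$$
The first moment is finite by (1.3) and $\rho_t=-J_x$. At any time $t'\ge1$, the cutoff $\psi_j$ vanishes for $x\le vt'/12$ and equals $1$ for $x\ge vt'/3$. Define
$$P_j=\int\psi_j(J_j-v\rho_j),\qquad \Lambda_j=\int(1-\psi_j)\rho_j,\qquad d_j=D_j-\Lambda_j(t).$$
Quantities without a time argument are evaluated at $t$.

By (2.1), $\Lambda_j(T)\le C_Tv^{-4}$. Since $\int\psi_j\rho_j=m_j+d_j$, Lemma 4 gives
$$P_j+(v-y_j)d_j+\frac v{400}d_j^2\ge P_j(T)-\frac C{vT}-C_Tv^{-3}. \tag{4.1}$$
We have $J-v\rho=2\operatorname{Im}(\bar u\,\mathcal Du)$. So (2.1) and one integration by parts give
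$$\Big|P_j(T)-\int J[W_j]\Big|\le C_Tv^{-2}\big(1+\|\mathcal Du(T)\|\big). \tag{4.2}$$

Next set
$$\mathcal K=4\sum_j\int\big(\psi_j|\mathcal Du_j|^2+(1-\psi_j)|u_j'|^2\big),\qquad \mathcal E=\mathcal K-2\sum_j\int\rho_j^2.$$
Both $|\mathcal Du_j|$ and $|u_j'|$ dominate $\big||u_j|'\big|$. The Gagliardo–Nirenberg inequality therefore gives $\mathcal E\ge\frac12\mathcal K-C$. Expanding $|\mathcal Du_j|^2$ and using $\mathfrak h[u]\ge\|u'\|^2$,
$$\mathcal E\le4E-v^2M-2v\sum P_j-v^2\sum d_j. \tag{4.3}$$
Let $\beta_j=1-2y_j/v\in\{\frac12,\frac34\}$. Combining (4.1)–(4.3) with (1.4) and (2.2),
$$\mathcal E-v^2\sum\Big(\beta_jd_j+\frac{d_j^2}{200}\Big)\le4\sum E_0(\sigma_j\phi)+\frac CT+\frac{C_T}v\big(1+\|\mathcal Du(T)\|\big).$$
Our choice of $y_j$ gives $-\sum\beta_jD_j=\frac18\sum|D_j|$. Since $|d_j|\le5$, we also have $d_j^2/200\le(|D_j|+\Lambda_j)/40$. Hence
$$\mathcal E+\frac{v^2}{10}\sum_j\big(|D_j|+\Lambda_j\big)\le4\sum_jE_0(\sigma_j\phi)+\frac CT+\frac{C_T}v\big(1+\|\mathcal Du(T)\|\big). \tag{4.4}$$
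Take $T=1$. By (1.4) the right side is bounded, so $\mathcal K+v^2\sum(|D_j|+\Lambda_j)\le C$. This proves (a). ∎

The last bound also gives, for all $t\ge1$,
$$\|\mathcal Du\|+\|u\|_\infty+\|u_x\|_{L^2(0,vt/12)}+v\|u\|_{L^2(0,vt/12)}\le C. \tag{4.5}$$

For later use we transfer each edge to the line. Fix a smooth $\zeta$ with values in $[0,1]$, vanishing near $(-\infty,0]$ and equal to $1$ on $[1/24,\infty)$. For $t\ge1$ define $\tilde u_j$ by $\mathcal G\tilde u_j=\zeta(x/v)u_j$. By (4.5), $u_j-\mathcal G\tilde u_j$ is $O(v^{-1})$ in $L^2$ and $O(v^{-1/2})$ in $L^\infty$.

An *admissible sequence* will mean a sequence of solutions of (1.1), (1.3), with the moduli $|\sigma_j|$ fixed and speeds $v_l\to\infty$, together with times $t_l\to\infty$. We then write $\tilde u_{j,l}=\tilde u_j(t_l)$.

**Lemma 5.**

1. For $t\ge1$, we have $\|\tilde u_j\|_{H^1}\le C$, $\|\tilde u_j\|^2=4|\sigma_j|^2+O(v^{-2})$ and $\int J[\tilde u_j]=O(v^{-1})$.
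2. The residual $F_j=i\partial_t\tilde u_j+\partial_x^2\tilde u_j+|\tilde u_j|^2\tilde u_j$ is supported in $0\le x+vt\le v/24$, and $\|F_j\|\le C/v$. Also $\|\tilde u_j(t)-U_j(t)\|\le Ce^{Ct}/v$.
3. For an admissible sequence there are $\hat u_{j,l}$, bounded in $H^1(\mathbb R)$, with $\|\hat u_{j,l}-\tilde u_{j,l}\|\to0$ and $\limsup_l\sum_jE_0(\hat u_{j,l})\le\sum_jE_0(\sigma_j\phi)$.

*Proof.* (1) Only the momentum needs an argument. With $T=1$, (4.1) and (4.2) give $P_j\ge-C/v$, and (4.3) gives $\sum P_j\le C/v$. So $P_j=O(v^{-1})$, and $\int J[\tilde u_j]=P_j+O(\Lambda_j^{1/2})$.

(2) We have $\mathcal GF_j=2v^{-1}\zeta'u_j'+v^{-2}\zeta''u_j+(\zeta^3-\zeta)\rho_ju_j$, which is $O(v^{-1})$ in $L^2$ by (4.5). The last claim follows from (2.1) at $t=1$ and Gronwall's inequality.

(3) Choose $T=T_l\to\infty$ so slowly that $T_l\le t_l$, $v_l\ge v_0(T_l)$ and $C_{T_l}/v_l\to0$. By (4.5), the right side of (4.4) tends to $4\sum E_0(\sigma_j\phi)$. In particular $\Lambda_j\to0$. Define $\hat u_{j,l}$ by $\mathcal G\hat u_{j,l}=\psi_ju_j$ at time $t_l$. Since $|\partial_x\psi_j|\le Ct_l^{-1/2}$, we get $4\sum E_0(\hat u_{j,l})\le\mathcal E+o(1)$. ∎

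## 5. Proof of Theorem 1(b)

We use a virial argument of the type in [KMM, CM]. Let $\varepsilon=C_0v^{-2}$, $\omega=(1-e^{-\varepsilon x})/\varepsilon$ and $z=e^{-\varepsilon x/2}u$. Since $\omega(0)=0$, integration by parts gives
$$\frac d{dt}\sum_j\int\omega J_j=4\|z'\|^2+2\big(\mathfrak h[u]-\|u'\|^2\big)-\varepsilon|u(0)|^2-\sum_j\int e^{\varepsilon x}|z_j|^4. \tag{5.1}$$
To justify this in $\mathcal Q$, compute first with $\delta^{-1}\int_t^{t+\delta}u$. This function lies in $C(D(H))\cap C^1(\mathcal Q)$ and solves the linear equation with the averaged nonlinearity as source. Then let $\delta\to0$.

Since every $r_l\ge\varepsilon$, the two vertex terms in (5.1) add up to at least $\varepsilon|z(0)|^2$.

To bound the last term, let $L=vt/12$ and
$$Y=e^{\varepsilon L}|z_j(L)|^4+4\int_0^Le^{\varepsilon x}|z_j|^3|z_j'|.$$
From $|z_j(x)|^4\le|z_j(L)|^4+4\int_x^L|z_j|^3|z_j'|$ we get
$$\sup_{[0,L]}e^{\varepsilon x}|z_j|^4\le Y,\qquad \int_0^Le^{\varepsilon x}|z_j|^4\le Y/\varepsilon.$$
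Write $e^{\varepsilon x}|z_j|^3=(e^{\varepsilon x/2}|z_j|^2)|u_j|$. The first inequality and (4.5) give
$$Y\le Ce^{-\varepsilon L}+Cv^{-1}Y^{1/2}\|z_j'\|,\qquad\text{so}\qquad Y\le Ce^{-\varepsilon L}+Cv^{-2}\|z_j'\|^2.$$
The region $x>L$ contributes $O(e^{-\varepsilon L})$. So if $C_0$ is large, the right side of (5.1) is at least
$$3\|z'\|^2+\varepsilon|z(0)|^2-C_ve^{-\varepsilon vt/12}.$$

For fixed $v$, the quantity $\sum\int\omega J_j$ is bounded in time. Hence $\int_1^\infty\|u\|_{H^1(0,2)}^2dt<\infty$. It follows that $\frac d{dt}\int\chi\rho_j=\int\chi'J_j$ is integrable, so each $\int\chi\rho_j$ converges. By conservation of mass, $\sum_j\int(1-\chi)\rho_j$ converges as well. It is integrable in time, so its limit is zero. Thus each $\|u_j\|^2$ converges. ∎

## 6. Tools from the integrable theory

If $U$ solves NLS, then $q=U/\sqrt2$ solves $iq_t+q_{xx}+2|q|^2q=0$. For $q\in L^2(\mathbb R)$ and $\operatorname{Re}\lambda>0$, consider the Zakharov–Shabat system
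$$\psi_x=\begin{pmatrix}\lambda&q\\-\bar q&-\lambda\end{pmatrix}\psi. \tag{6.1}$$
We use the following standard facts; see [KT, MP]. Constants are uniform for bounded $\|q\|$ and for $\lambda$ in compact subsets of the half-plane.

**(Z1) Jost solutions.** There are solutions $\psi^-=e^{\lambda x}m^-$ and $\psi^+=e^{-\lambda x}m^+$ with $m^-(-\infty)=(1,0)$ and $m^+(+\infty)=(0,1)$. The components $m_1^-,m_2^+\in L^\infty$ and $m_2^-,m_1^+\in L^2\cap L^\infty$ are bounded, Lipschitz in $(q,\lambda)$ and holomorphic in $\lambda$. For $x\ge x'$ we have $|m^-(x)|\le C|m^-(x')|$. The Wronskian $a[q](\lambda)=\det(\psi^-,\psi^+)=1+\int qm_2^-$ satisfies $|a-1|\le e^{\|q\|^2/(2\operatorname{Re}\lambda)}-1$.

All of this follows by Volterra iteration from
$$\iint_{y<x}|q(x)|e^{-2\operatorname{Re}\lambda(x-y)}|q(y)|\,dy\,dx\le\frac{\|q\|^2}{2\operatorname{Re}\lambda}.$$

**(Z2) Variation of $a$.** The function $a$ is conserved by the flow and invariant under translations. Multiplying $q$ by $e^{i\xi x}$ shifts its zeros vertically. Its derivative is
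$$Da[q]\,h=\int(h\,m_2^-m_2^++\bar h\,m_1^-m_1^+)\,dx.$$

**(Z3) Hyperbolic secants** [SY]. For $0\le\alpha\le1$,
$$a[\alpha\operatorname{sech}](\lambda)=\frac{\Gamma(\lambda+\frac12)^2}{\Gamma(\lambda+\frac12+\alpha)\Gamma(\lambda+\frac12-\alpha)}.$$
This has one simple zero, at $\alpha-\frac12$, if $\alpha>\frac12$, and no zero otherwise.

**(Z4) Trace inequality.** For $q\in H^1$, summing over the zeros of $a[q]$ with multiplicity,
$$E_0(\sqrt2q)\ge-\tfrac43\sum(2\operatorname{Re}\lambda)^3.$$
For Schwartz $q$ this follows from the trace formulas [KT, §1], in which $\mu$ is a nonnegative measure:
$$\|q\|^2=\mu(\mathbb R)+4\sum\operatorname{Re}\lambda,\qquad \int(|q'|^2-|q|^4)=\int\xi^2d\mu+\tfrac23\sum\operatorname{Im}\big[(2i\lambda)^3\big].$$
It extends to $H^1$ by approximation. Zeros with $\operatorname{Re}\lambda<\delta$ contribute $O(\delta^2)$ by the first formula. On $\operatorname{Re}\lambda\ge\delta$, one integration by parts gives $\|m_2^-\|\le C/|\lambda|$, uniformly on bounded subsets of $H^1$. So the other zeros stay in a compact set, and Hurwitz's theorem applies.

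**(Z5) Bäcklund transformation.** For a nonzero solution $\psi$ of (6.1), put
$$\mathcal B(q,\psi)=q+4\operatorname{Re}\lambda\,\frac{\psi_1\bar\psi_2}{|\psi|^2}.$$
Then $\psi^*=(\bar\psi_2,-\bar\psi_1)/|\psi|^2$ solves (6.1) with potential $p=\mathcal B(q,\psi)$, and $\mathcal B(p,\psi^*)=q$. If $p(t)$ is a solution, $a[p](\lambda)\neq0$ and $c_\pm\ne0$, then
$$\mathcal B\big(p(t),\;c_-e^{2i\lambda^2t}\psi^-[p(t)]+c_+e^{-2i\lambda^2t}\psi^+[p(t)]\big)$$
is a solution too.

**(Z6) Long-time behaviour** [HMZ1, Appendix B]. If $|\sigma_j|\ne\frac12$, then for some real $\theta(t)$ and all $t\ge1$,
$$\|U_j(t)-e^{i\theta(t)}\phi_{\eta_j}\|_\infty\le C(|\sigma_j|)\,t^{-1/2}.$$

## 7. Proof of Theorem 1(c)

The range $t\le1$ follows from Proposition 3, and the exponential bound from Lemma 5(2). The polynomial bound follows from Lemma 5 and the next lemma. The use of Bäcklund transformations for stability follows [MP, KT].

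**Lemma 6.** Let $U=U_j$ with $\alpha=|\sigma_j|\ne\frac12$. Let $\tilde u$ be bounded in $H^1(\mathbb R)$ for $t\ge1$ and solve NLS with a residual of $L^2$ norm at most $\varepsilon$. If $\|\tilde u(1)-U(1)\|\le\varepsilon$, then $\|\tilde u(t)-U(t)\|\le Ct^N\varepsilon$ for all $t\ge1$. Here $C$ and $N$ depend only on $\alpha$ and the $H^1$ bound.

*Proof.* We may take $\sigma_j=\alpha$. Let $\mathcal L(t)$ be the real-linear propagator, from time $0$, of
$$ie_t+e_{xx}+2|U|^2e+U^2\bar e=0.$$
It is the derivative of the NLS flow. We claim that $\|\mathcal L(t)\|_{L^2\to L^2}\le C(1+t)^{N_0}$ for some $N_0$.

If $\alpha<\frac12$, (Z6) gives $\frac d{dt}\|e\|\le\|U\|_\infty^2\|e\|\le C(1+t)^{-1}\|e\|$, and the claim follows.

Let $\alpha>\frac12$, and let $q$ be $L^2$-close to $q_0=\alpha\operatorname{sech}$. We first remove the soliton. By (Z1) and (Z3), $a[q]$ has a simple zero $\lambda$ near $\alpha-\frac12$, which is Lipschitz in $q$. At this zero, $\psi=\psi^-$ is a multiple of $\psi^+$. For $q_0$ it is a multiple of $\operatorname{sech}^\alpha(x)\,(e^{-x/2},-e^{x/2})$. Hence, for $q$ near $q_0$, $|m^-|$ is bounded below on $x\le0$ and $|m^+|$ is bounded below on $x\ge0$. Computing $p=\mathcal B(q,\psi)$ with $m^-$ and $m^+$ on these two half-lines shows that $q\mapsto p$ is Lipschitz in $L^2$. The image of $q_0$ is $p_0=(1-\alpha)\operatorname{sech}$, so $|a[p](\lambda)|$ is bounded below.

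Write $\psi^*=c_-\psi^-[p]+c_+\psi^+[p]$. Evaluation at $x=0$ shows that $c_\pm$ are Lipschitz in $q$. Both are nonzero, since $\psi^*$ is unbounded at both ends. By (Z5),
$$q(t)=\mathcal B\big(p(t),\psi^-[p(t)]+\gamma\psi^+[p(t)]\big),\qquad \gamma=(c_+/c_-)e^{-4i\lambda^2t}.$$
For $q_0$ the zero $\lambda$ is real, so $|\gamma|$ is constant in time.

On $x>0$ we may compute $\mathcal B$ with the vector $m^-+\gamma e^{-2\lambda x}m^+$. Its determinant with $m^+$ is the conserved number $a[p](\lambda)$, so its length is bounded below. The half-line $x<0$ is symmetric. By (Z1), $q(t)\in L^2$ is therefore a locally Lipschitz function of $(p(t),\lambda,\gamma)$, with a constant independent of $t$. So for fixed $t$ and $q$ close enough to $q_0$,
$$\|q(t)-q_0(t)\|\le C\|p(t)-p_0(t)\|+C(1+t)\|q-q_0\|.$$
Let $q\to q_0$. Since $1-\alpha<\frac12$, the first case gives the claim.

The map $\mathcal L(t)$ preserves the symplectic form $\operatorname{Im}\int\bar fg$, so its inverse has the same norm. Now let $e=\tilde u-U$. The terms nonlinear in $e$ have $L^2$ norm at most $C\|e\|_\infty\|e\|\le C\|e\|^{3/2}$. Duhamel's formula gives
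$$\|e(t)\|\le C_1t^{2N_0}\Big(\varepsilon t+\int_1^t\|e\|^{3/2}\Big).$$
A continuity argument gives $\|e(t)\|\le2C_1t^{2N_0+1}\varepsilon$ as long as this quantity is less than $\varepsilon^{2/3}$. At later times $t^{6N_0+3}\varepsilon$ is bounded below, while $\|e\|\le C$. So $N=6N_0+3$ works. ∎

**Remark.** The comparison functions of [ACFN] start the free flow at time $v^{-\delta}$ rather than $0$, and place its tails on neighbouring edges. The first change is $O(v^{-\delta})$ up to time $1$, so Lemma 6 applies to it. The tails are controlled by (2.1) and Lemma 6, because $\tilde u_j$ vanishes for $x<-vt$. For $|\sigma_j|\neq\frac12$, the error with exactly their functions is therefore $O((1+t)^Nv^{-\delta})$.

## 8. Proof of Theorem 1(d)

It suffices to show that every admissible sequence has a subsequence along which
$$\|\tilde u_{j,l}-e^{i\theta_j}\phi_{\eta_j}(\cdot-x_{j,l})\|_\infty\to0,\qquad x_{j,l}=o(t_l). \tag{8.1}$$

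### 8.1 The eigenvalues stay fixed

**Lemma 7.** Let $\Omega$ be a relatively compact open subset of $\{\operatorname{Re}\lambda>0\}$. For $v\ge v(\Omega)$ and all $t\ge1$, the function $a[\tilde u_j(t)/\sqrt2]$ equals on $\Omega$ a zero-free holomorphic function times $a[|\sigma_j|\operatorname{sech}]+O_\Omega(v^{-1})$.

*Proof.* Let $q=\tilde u_j/\sqrt2$. By Duhamel's formula, $q(t+h)$ differs from the free evolution of $q(t)$ by $-ihF_j(t)/\sqrt2+o(h)$ in $L^2$. So (Z2) gives $\partial_ta=Da[q](-iF_j/\sqrt2)$.

Put $x_1=-vt+vt/12$. Let $\psi^0=e^{-\lambda x}m^0$ and $a^0$ be the right Jost solution and the Wronskian of $q\mathbf 1_{x<x_1}$. By (4.5) and (Z1), $a^0=1+O(v^{-2})$. On $x\le x_1$,
$$\psi^+=\frac a{a^0}\psi^0+\frac{\det(\psi^+,\psi^0)}{a^0}\psi^-.$$
Evaluating the determinant at $x_1$ gives
$$m^+=\frac a{a^0}m^0+O\big(e^{-2\operatorname{Re}\lambda(x_1-x)}\big).$$
On the support of $F_j$ we have $x_1-x\ge vt/24$, and $\|F_j\|_{L^1}\le C$. By (Z2),
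$$\partial_ta=\beta(t,\lambda)\,a+O(e^{-c_\Omega vt}),$$
where $\beta$ is holomorphic in $\lambda$ and $|\beta|\le C_\Omega$. For large $v$ it follows that $e^{-\int_1^t\beta}a(t)=a(1)+O(e^{-c_\Omega v/2})$. Finally $a(1)=a[|\sigma_j|\operatorname{sech}]+O(v^{-1})$, by Lemma 5(2) and (Z1). ∎

We use the profile decomposition in $H^1(\mathbb R)$ [HK, Proposition 3.1]. Along a subsequence there are translations $x_l^p$, $p\geq1$, with $|x_l^p-x_l^{p'}|\to\infty$ for $p\ne p'$, and weak limits $\varphi^p$ of $\tilde u_{j,l}(\cdot+x_l^p)$, such that
$$\lim_{P\to\infty}\limsup_l\Big\|\tilde u_{j,l}-\sum_{p\le P}\varphi^p(\cdot-x_l^p)\Big\|_{L^4\cap L^\infty}=0. \tag{8.2}$$
The $L^\infty$ statement follows from the $L^4$ one because the remainders are bounded in $H^1$. We suppress the index $j$ on profiles, and we may assume $x_l^p/t_l\to y_p\in[-\infty,\infty]$.

**Lemma 8.** For any bounded real sequence $(\xi_p)$, we have $\sum_pE_0(e^{-i\xi_px}\varphi^p)\ge-\frac43\eta_j^3$.

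*Proof.* By (Z1), along a subsequence $a[\tilde u_{j,l}/\sqrt2]$ converges locally uniformly to some $a_\infty\not\equiv0$. By Lemma 7, (Z3) and the theorems of Rouché and Hurwitz, $a_\infty$ has at most one zero. Such a zero is simple and lies at $\eta_j/2$.

Along a further subsequence, the translated Jost functions $m_l^\pm(\cdot+x_l^p)$ converge locally uniformly in $(x,\lambda)$. The limits are bounded in $x$ and solve the corresponding equations for $\varphi^p/\sqrt2$. Taking Wronskians at $\pm\infty$ shows that they equal $c_p^\pm(\lambda)\,m^\pm[\varphi^p/\sqrt2]$, with $c_p^\pm$ holomorphic. Thus, with $a_p=a[\varphi^p/\sqrt2]$,
$$a_\infty=c_p^-c_p^+a_p.$$
So $a_p$ can vanish only at $\eta_j/2$, and only to first order.

Suppose two of these functions, $a_p$ and $a_{p'}$, vanish there. We may assume $x_l^{p'}-x_l^p\to+\infty$. At this zero, $m^-[\varphi^p/\sqrt2](x)\to0$ as $x\to+\infty$. For fixed $x$ and large $l$, (Z1) gives $|m_l^-(x_l^{p'})|\le C|m_l^-(x_l^p+x)|$. Letting $l\to\infty$ and then $x\to\infty$ shows $c_{p'}^-(\eta_j/2)=0$. Then $a_\infty$ has a double zero, which is a contradiction.

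So at most one $a_p$ has a zero. Now apply (Z2) and (Z4). ∎

### 8.2 The velocity distribution of the free waves

For smooth $f$ with compactly supported $f''$, and $\varphi\in H^1(\mathbb R)$, put
$$Q_f(\varphi,t)=\int\Big[f(x/t)\rho+f'(x/t)\Big(J-\frac xt\rho\Big)\Big]dx.$$
On bounded subsets of $H^1$, this functional is bounded and $L^2$-Lipschitz, uniformly in $t\ge1$. Along solutions of NLS,
$$Q_f=\frac d{dt}\Big[t\int f(x/t)\rho\,dx\Big]. \tag{8.3}$$

The conservation laws bound $U_j$ in $H^2$. We also have
$$\frac d{dt}\|x^2U_j\|\le4\|x\partial_xU_j\|,\qquad \|x\partial_xU_j\|^2\le\|x^2U_j\|\,\|\partial_x^2U_j\|+\|U_j\|^2.$$
Hence $\|x^2U_j\|\le Ct^2$ for $t\ge1$. So the images of $|U_j|^2dx$ under $x\mapsto x/t$ have bounded fourth moments. Let $\nu_j$ be a weak limit of them along some sequence of times tending to infinity.

By (Z6), $\nu_j$ is $4\eta_j\delta_0$ plus a measure with bounded density. Also by (Z6), $\|U_j\|_4^4\to\frac{16}3\eta_j^3$. The virial identity $\frac{d^2}{dt^2}\|xU_j\|^2=8E_0(U_j)+2\|U_j\|_4^4$ then gives
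$$\int\frac{y^2}2d\nu_j=2E_0(\sigma_j\phi)+\frac83\eta_j^3. \tag{8.4}$$
Finally, averaging (8.3) in time gives
$$\limsup_{T\to\infty}Q_f(U_j(T),T)\ge\int f\,d\nu_j. \tag{8.5}$$

### 8.3 A lower bound for convex weights

We claim that for convex $f$ and every admissible sequence,
$$\liminf_lQ_f(\tilde u_{j,l},t_l)\ge\int f\,d\nu_j. \tag{8.6}$$

Write $f$ as an affine function plus $\int f''(\xi)(\cdot-\xi)_+d\xi$. By Lemma 5(1), the contribution of the affine part to $Q_f(\tilde u_j(t),t)$ is constant in time up to $O(v^{-1})$. The other part contributes $\int f''(\xi)G_\xi(t)\,d\xi$, where
$$G_\xi(t)=\int_{x>\xi t}(J-\xi\rho)\,dx$$
and the densities are those of $\tilde u_j$.

Apply Lemma 4 to $u_j$ with $y=v+\xi$, $m=0$ and $\kappa=T^{1/4}$. In the moving frame, at times $t'\ge T$, the cutoff equals $\mathbf 1_{x>\xi t'}$ outside $|x/t'-\xi|\le4T^{-1/4}$. So for $t\ge T$,
$$G_\xi(t)\ge G_\xi(T)-CT^{-1/4}-\sum_{t'\in\{T,t\}}\int_{|x/t'-\xi|\le4T^{-1/4}}\big(|J|+|\xi|\rho\big)(t',x)\,dx.$$
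Integrate against $f''(\xi)\,d\xi$ and use Fubini's theorem and the $H^1$ bound. This gives
$$Q_f(\tilde u_j(t),t)\ge Q_f(\tilde u_j(T),T)-C_f(T^{-1/4}+v^{-1}).$$
Let $l\to\infty$ using Lemma 5(2), and then let $T\to\infty$ using (8.5). This proves (8.6).

### 8.4 The matching upper bound

For $L\geq1$, choose a smooth $f_L$ with $f_L(0)=f_L'(0)=0$, such that $f_L''$ has compact support, takes values in $[0,1]$ and equals $1$ on $[-L,L]$. By convexity,
$$f_L(y)+f_L'(y)(\xi-y)\le f_L(\xi)\le\xi^2/2.$$
Taking $\xi=f_L'(y)$ gives $f_L-yf_L'+\frac12(f_L')^2\le0$. Completing the square, we obtain
$$Q_{f_L}(\varphi,t)\le2E_0(\varphi)-2E_0\big(e^{-itf_L(x/t)/2}\varphi\big).$$

Apply this to the functions $\hat u_{j,l}$ of Lemma 5(3), which have the same profiles as $\tilde u_{j,l}$. By (8.2), $\|\hat u_{j,l}\|_4^4\to\sum_p\|\varphi^p\|_4^4$. Weak lower semicontinuity on disjoint intervals around the points $x_l^p$ then gives
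$$\liminf_lE_0\big(e^{-it_lf_L(x/t_l)/2}\hat u_{j,l}\big)\ge\sum_pE_0\big(e^{-if_L'(y_p)x/2}\varphi^p\big)=:I_j^L-\tfrac43\eta_j^3.$$
Lemma 8 says that $I_j^L\ge0$. By Lemma 5(3) and (8.4),
$$\limsup_l\sum_jQ_{f_L}(\tilde u_{j,l},t_l)\le\sum_j\int\frac{y^2}2d\nu_j-2\sum_jI_j^L.$$
Put $\delta_L=\sum_j\int(y^2/2-f_L)\,d\nu_j$, which tends to $0$ as $L\to\infty$. Using (8.6) on every edge, we get for each $j$
$$\limsup_lQ_{f_L}(\tilde u_{j,l},t_l)\le\int f_L\,d\nu_j+\delta_L,\qquad 0\le2I_j^L\le\delta_L. \tag{8.7}$$

### 8.5 Identification of the profiles

Let $h\in C_c^\infty$ with $|h''|\le1$. For large $L$, both $f_L\pm h$ are convex. Subtracting (8.7) from (8.6) and letting $L\to\infty$ gives
$$Q_h(\tilde u_{j,l},t_l)\to\int h\,d\nu_j.$$
We have shown this along a subsequence of an arbitrary admissible sequence. It therefore holds along every admissible sequence, in particular with $t_l$ replaced by $st_l$ for fixed $0<s\le1$.

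For large $v$ the residual $F_j$ vanishes on the support of $h(x/t)$, so (8.3) applies to $\tilde u_j$. Integrating it over $[1,t_l]$ and using dominated convergence in $s$,
$$\int h(x/t_l)\,|\tilde u_{j,l}|^2dx\to\int h\,d\nu_j.$$
By linearity this holds for all $h\in C_c^\infty$. The total masses converge as well, by Lemma 5(1).

Consequently the profiles with $y_p=\pm\infty$ vanish, and those with $y_p=y$ have total mass at most $\nu_j(\{y\})$. So every nonzero profile has $y_p=0$, and
$$\sum_p\|\varphi^p\|^2\le4\eta_j.$$
Since $f_L'(0)=0$, the number $I_j^L$ does not depend on $L$, and (8.7) forces it to vanish. That is,
$$\sum_pE_0(\varphi^p)=-(4\eta_j)^3/48.$$

The sharp Gagliardo–Nirenberg inequality gives $E_0(\varphi)\ge-\|\varphi\|^6/48$, with equality only for $\varphi=e^{i\theta}\phi_\eta(\cdot-x_*)$, $\eta\geq0$. Hence, if $\eta_j>0$, exactly one profile is nonzero, and it is $\phi_{\eta_j}$ up to phase and translation. If $\eta_j=0$, all profiles vanish. In both cases (8.2) gives (8.1). This completes the proof of Theorem 1. ∎
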